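\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[text={160mm,245mm},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

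\begin{document}

\title{\textbf{Tautological classes and Higgs bundles outside type $A$:\\ failure of Kirwan surjectivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Markman's generation theorem for the cohomology of moduli of Higgs bundles fails, in every topological type, for every reductive group with a simple factor not of type $A$. It follows that the groups $\PGL_n$ are the only simple groups for which the Kirwan map can be surjective. For adjoint groups of types $B$, $C$, $D$, $E$ we also find Hodge structures of Prym varieties in the cohomology, so that in general it is not built from the cohomology of the curve.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Kirwan surjectivity}
Let $X$ be a smooth projective complex curve of genus $g\geq2$ and let $G$ be a connected reductive group. Atiyah and Bott \cite{AB} proved that the rational cohomology of each component of the stack of $G$-bundles on $X$ is generated by \emph{tautological classes}, that is, by the K\"unneth components of the characteristic classes of the universal bundle. They also proved that restriction to the semistable locus is surjective. Both theorems hold for every $G$.

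Higgs bundles are the hyperk\"ahler counterpart of this theory. One asks whether tautological classes still generate, or equivalently whether the \emph{Kirwan map}
\[
\kappa: H^*(\mathrm{Bun}^d_G)\longrightarrow H^*(\mc M^{ss})
\]
is surjective. Here $\mc M^{ss}$ is the stack of semistable $G$-Higgs bundles of degree $d\in\pi_1(G)$. For $\GL_n$ and $\PGL_n$ in coprime degree the answer is yes, by Hausel--Thaddeus \cite{HT} for $n=2$ and by Markman \cite{Ma} for all $n$. Daskalopoulos--Weitsman--Wentworth--Wilkin \cite{DWWW} treated $\GL_2$ in even degree, and McGerty--Nevins \cite{MN} proved the analogue for quiver varieties.

For $\SL_2$ the answer is no, as Hitchin's computation \cite{Hi} shows. The reason is that $H^1(X,Z(G))$ fixes the tautological classes but acts nontrivially on the cohomology. Cliff--Nevins--Shen \cite{CNS} proved that this obstruction makes $\kappa$ non-surjective whenever the centre $Z(G)$ is disconnected. Their theorem leaves open the groups with connected centre, and in particular all adjoint groups. To our knowledge the question has not been decided for any such group outside type $A$. We decide it for all of them.

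\subsection{Graded Higgs bundles, centralizers and Norm maps}
The group $\Gm$ rescales the Higgs field. By equivariant localization, cohomology separates the components of the fixed locus, whereas tautological classes record only their numerical invariants. It is therefore enough to find different components with the same invariants. This use of Borel--Quillen localization comes from \cite{CNS}.

Our components are attached to homomorphisms $\SL_2\to G$ whose centralizer $C$ is disconnected. One twists the uniformizing $\SL_2$-Higgs bundle by a $C$-bundle. Such Higgs bundles are familiar from the theory of maximal and exotic components for real groups (see Gothen \cite{Go} and Collier \cite{Co}). Their rigidity is the equality case of the Arakelov--Milnor inequality of Biquard--Collier--Garc\'ia-Prada--Toledo \cite{BCGT}. In Section \ref{sec fixed} we give a direct proof of the form that we need, which shows that the underlying $\pi_0(C)$-torsor is constant on components of the fixed locus.

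In Section \ref{sec centralizers} we show that outside type $A$ one can choose $C$ so that many such torsors occur in every degree $d$. Section \ref{sec main} contains the proofs of the main results. There we also use Norm maps of cyclic covers to find Prym varieties in the fixed locus. The localization statements are proved in Appendix \ref{app}.

\subsection{Main results}
Fix $d\in\pi_1(G)$. Let $\mc N$ be any one of the following stacks of degree $d$ (see Subsection \ref{subsec stacks}):
\begin{itemize}
\item the stack $\mc M^{ss}$ of semistable $G$-Higgs bundles;
\item its stable locus $\mc M^s$;
\item the stack $\mc M^\alpha$ of semistable parabolic $G$-Higgs bundles with full flags and small weights $\alpha$.
\end{itemize}
In the last case the Chern classes of the flags count as tautological. We write $\kappa$ for the Kirwan map to $H^*(\mc N)$.

\begin{theorem}\label{thm main}
Let $G$ be a connected reductive group and let $d\in\pi_1(G)$.
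\begin{itemize}
\item[$(1)$] If $G$ has a simple factor not of type $A$, or if $G=\SL_n/\mu_k$ with $k<n$, then
\[
\dim\coker\kappa\geq 2^{2g}-2 .
\]
\item[$(2)$] If $G$ has a simple factor of type $G_2$, $F_4$ or $E_8$, then $\dim\coker\kappa$ is at least $6^{2g-2}$, $24^{2g-2}$ or $120^{2g-2}$ respectively.
\end{itemize}
\end{theorem}

The groups $\SL_n/\mu_k$ belong to the case studied in \cite{CNS}. We include them because the same proof applies in each degree. Together with Markman's theorem we obtain a classification.

\begin{corollary}\label{cor main}
Let $G$ be a simple group. The map $H^*(\mathrm{Bun}_G^d)\to H^*(\mc M^{ss})$ is surjective for some $d$ if and only if $G\simeq\PGL_n$ for some $n$.
\end{corollary}

For $\GL_n$ in coprime degree, even the motive of the moduli space is generated by that of $X$ (see \cite{HPL}). The next theorem shows that this weaker kind of generation also fails for adjoint groups. For a cyclic \'etale cover $Y\to X$ with deck group $\langle\sigma\rangle$, put
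\[
H_Y=\ker\big(H^1(Y)\to H^1(X)\big),\qquad W_Y=\big(\textstyle\bigwedge^2H_Y\big)^\sigma ,
\]
where the arrow is the trace. Thus $H_Y$ is the first cohomology of the Prym variety.

\begin{theorem}\label{thm hodge}
Let $G$ be adjoint of type $B_n$ $(n\geq2)$, $C_n$ $(n\geq3)$, $D_n$ $(n\geq4)$, $E_6$, $E_7$ or $E_8$, and let $d\in\pi_1(G)$. Put $m=3$ in type $E_6$ and $m=2$ otherwise.
\begin{itemize}
\item[$(1)$] For every connected cyclic \'etale cover $Y\to X$ of degree $m$, every simple constituent of $W_Y$ occurs in $H^*(\mc N)$.
\item[$(2)$] If $g\geq3$ and $X$ is very general, then $H^*(\mc N)$ has a simple subquotient outside the Tannakian category of Hodge structures generated by $H^1(X)$.
\end{itemize}
\end{theorem}

\begin{remark}
For semisimple $G$, the $H^1(X,Z(G))$-invariant part of $H^*(\mc N)$ is the cohomology of the corresponding stack for the adjoint group. So outside type $A$ the invariant part is not tautological either. For semisimple $G$ and generic $\alpha$, the stack $\mc M^\alpha$ is a smooth Deligne--Mumford stack, so the failure is not caused by singularities. We prove nothing about $\PGL_n$ in non-coprime degree.
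\end{remark}

\subsection{The $P=W$ conjecture}
The proofs of $P=W$ for $\GL_n$ by Maulik--Shen \cite{MS} and by Hausel--Mellit--Minets--Schiffmann \cite{HMMS} rely on Markman's theorem. A proof for general reductive groups appears in a recent preprint of Su \cite{Su}. Theorem \ref{thm main} shows that for the smooth stacks $\mc M^\alpha$ outside type $A$, the two filtrations cannot be described by tautological generators, even when the centre is trivial.

\section*{Notations and conventions}
\begin{itemize}
\item We work over $\mathbb C$, and cohomology has rational coefficients. The cohomology of a quotient stack carries Deligne's mixed Hodge structure \cite{De}.
\item A simple Hodge structure \emph{occurs} in $H^*$ if some Tate twist of it is a subquotient of some $H^i$.
\item $K$ is the canonical bundle of $X$, and $\vartheta$ is a fixed square root of $K$.
\item $X_*(S)$ is the cocharacter lattice of a torus $S$.
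\item For a principal bundle $E$ and a representation $V$, the associated vector bundle is $E(V)$.
\end{itemize}

\section{Preliminaries}

\subsection{Higgs bundles and stability}\label{subsec stacks}
\begin{definition}
A \textbf{$G$-Higgs bundle} is a $G$-bundle $E$ with a section $\phi$ of $\ad E\otimes K$. A reduction $E_P$ to a parabolic subgroup is \textbf{invariant} if $\phi$ takes values in $\ad E_P$. The pair is \textbf{semistable} (resp.\ \textbf{stable}) if $\deg\ad E_P\leq0$ (resp.\ $<0$) for every invariant reduction to a maximal proper parabolic subgroup.
\end{definition}

A pair $(E,\phi)$ is semistable if and only if the Higgs vector bundle $(\ad E,\ad\phi)$ is semistable (see \cite{AnB}).

Let $D=p_1+\dots+p_\ell$ be a reduced divisor. A \textbf{parabolic Higgs bundle} consists of a $G$-bundle $E$, a Borel reduction (a \emph{flag}) of each fibre $E_{p_i}$, and a section $\phi$ of $\ad E\otimes K(D)$ whose residue at $p_i$ lies in the nilradical $\mathfrak n_i$ of the flag. Fix weights $\alpha=(\alpha_i)$ in the fundamental alcove. Given a reduction $E_P$, evaluate the sum of the roots of $P$ on $\alpha_i$, using a maximal torus common to the reduction and the flag at $p_i$. Let $\alpha(E_P)$ be the sum of these numbers over $i$. Then $\alpha$-semistability is defined by the inequalities
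\[
\deg\ad E_P+\alpha(E_P)\leq0 .
\]

The number $\alpha(E_P)$ takes finitely many values. We call $\alpha$ \textbf{small} if they all lie in $(-1,1)$. Since degrees are integers, we get the following.

\begin{lemma}\label{lem small}
Let $\alpha$ be small, and consider a parabolic Higgs bundle with zero residues. If it is $\alpha$-semistable, then $(E,\phi)$ is semistable. If $(E,\phi)$ is stable, then it is $\alpha$-semistable.\qed
\end{lemma}

Let $\mc B$ be the stack of $G$-bundles of degree $d$, with flags if $\mc N=\mc M^\alpha$. The algebra $H^*(\mc B)$ is generated by the K\"unneth components of the characteristic classes of the universal bundle and by the first Chern classes of the line bundles attached to the flags (see \cite{AB,HS}). The Kirwan map is the pullback along $\mc N\to\mc B$.

The group $\Gm$ acts on $\mc N$ by rescaling $\phi$, and we put
\[
\mc U=[\mc N/\Gm].
\]
The bundles underlying the points of $\mc N$ form a bounded family (see \cite{Ni}). Hence $\mc U=[Z/\Gamma]$ for a separated scheme $Z$ of finite type and a group $\Gamma=\GL_N\times\Gm$.

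\subsection{Graded points and localization}
A \textbf{graded point} of $\mc U$ is a morphism $x:B\Gm\to\mc U$. Graded points form a stack $\Grad(\mc U)$. Each of them defines a ring homomorphism
\[
\mathrm{ev}_x: H^*(\mc U)\xrightarrow{\ x^*\ }H^*(B\Gm)=\Q[t]\xrightarrow{\ t\mapsto1\ }\Q .
\]

\begin{proposition}\label{prop loc}
\begin{itemize}
\item[$(1)$] If $x_1,\dots,x_M$ lie in distinct connected components of $\Grad(\mc U)$, then the map $(\mathrm{ev}_{x_i})_i:H^*(\mc U)\to\Q^M$ is surjective.
\item[$(2)$] Let $J$ be a smooth connected projective variety and let $f:J\to\Grad(\mc U)$ be a morphism. Then every simple constituent of the image of $f^*$ occurs in $H^*(\mc N)$.
\end{itemize}
\end{proposition}

The proof is given in Appendix \ref{app}.

We only use graded points on which $\Gm$ rescales $\phi$ with weight $2$. Such a point is a point $(E,\phi)$ of $\mc N$ with a homomorphism $\gamma:\Gm\to\mathrm{Aut}(E)$ that preserves the flags and satisfies $\mathrm{Ad}\gamma(z)\phi=z^2\phi$.

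\subsection{$\mathfrak{sl}_2$-triples}
Let $\iota:\SL_2\to G$ be a nontrivial homomorphism, with triple $(e,h,f)$ in $\g$. We also regard $h$ as a cocharacter. Let $\g=\bigoplus_j\g_j$ be its weight decomposition, $G_0$ its centralizer, and $C$ the centralizer of $\iota$, with Lie algebra $\mathfrak c$. We use the following facts (see \cite[Chapter 3]{CM}).
\begin{itemize}
\item The group $C$ is reductive, and it is the stabilizer of $e$ in $G_0$.
\item The orbit $G_0\cdot e$ is the unique open orbit in $\g_2$. It consists of the $z\in\g_2$ with $[\g_0,z]=\g_2$.
\item The kernel $\g^e$ of $\ad e$ has weights $j\geq0$, and $\g^e_0=\mathfrak c$.
\end{itemize}

\section{Fixed loci of uniformizing type}\label{sec fixed}
Throughout this section $\iota$ is fixed.

\subsection{Rigidity}
A graded point whose cocharacter is fibrewise conjugate to $h$ has a reduction $E_0$ to $G_0$, and its Higgs field takes values in $E_0(\g_2)$.

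\begin{definition}
Let $\mc F\subset\Grad(\mc U)$ be the locus of graded points such that
\begin{enumerate}[(i)]
\item the cocharacter is fibrewise conjugate to $h$;
\item $\deg E_0(\g_j)=-j(g-1)\dim\g_j$ for all $j$;
\item in the parabolic case, all weights of the cocharacter on each $\mathfrak n_i$ are $\leq0$.
\end{enumerate}
\end{definition}

These conditions are locally constant in families, so $\mc F$ is open and closed in $\Grad(\mc U)$. Since $h$ is central in $G_0$, we can twist $E_0$ by $h(\vartheta)$. This gives a $G_0$-bundle $\widetilde E_0$ with
\[
V_j:=\widetilde E_0(\g_j)=E_0(\g_j)\otimes\vartheta^j,\qquad\deg V_j=0 .
\]

\begin{proposition}\label{prop rigid}
For every point of $\mc F$, the Higgs field is a holomorphic section of $V_2$ which lies in the open orbit $G_0\cdot e$ at every point of $X$.
\end{proposition}

\begin{proof}
In the parabolic case the residues have weight $2$, so they vanish by (iii). Thus $\phi\in H^0(V_2)$, and $(E,\phi)$ is semistable by Lemma \ref{lem small}. Put $V=\bigoplus_jV_j$ and $N=\ad\phi$, so that $N(V_j)\subset V_{j+2}$.

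If $W=\bigoplus_jW_j$ is a graded $N$-invariant subbundle of $V$, then $\bigoplus_jW_j\otimes\vartheta^{-j}$ is a Higgs subbundle of $\ad E$. Semistability gives
\begin{equation}\label{eq ss}
\deg W-(g-1)\sum_jj\rk W_j\leq0 ,
\end{equation}
and equality holds for $W=V$.

Over the function field of $X$, decompose $V$ into graded Jordan blocks for $N$. A block has weights $c-l,c-l+2,\dots,c+l$, and we call $c$ its centre. Let $c_1<\dots<c_s$ be the centres that appear. Let $W^i$ be the subbundle whose generic fibre is the sum of the blocks with centre at most $c_i$. It is graded and $N$-invariant. Put $W^0=0$ and
\[
Q^i=W^i/W^{i-1},\qquad r_i=\rk Q^i,\qquad\delta_i=\deg Q^i,\qquad\varepsilon_i=\delta_i-(g-1)c_ir_i .
\]
We have $\sum_jj\rk Q^i_j=c_ir_i$. So (\ref{eq ss}) says that $\varepsilon_1+\dots+\varepsilon_i\leq0$, with equality for $i=s$. Summation by parts gives
\[
\sum_ic_i\varepsilon_i=\sum_{i<s}(c_i-c_{i+1})(\varepsilon_1+\dots+\varepsilon_i)\geq0 ,
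\]
that is,
\begin{equation}\label{eq lower}
\sum_ic_i\delta_i\geq(g-1)\sum_ic_i^2r_i .
\end{equation}

For $l\geq0$ the map $N^l:Q^i_{c_i-l}\to Q^i_{c_i+l}$ is generically an isomorphism. Hence $\deg Q^i_{c_i+l}\geq\deg Q^i_{c_i-l}$, and so $\sum_j(j-c_i)\deg Q^i_j\geq0$. Summing over $i$ we get
\begin{equation}\label{eq upper}
\sum_ic_i\delta_i\leq\sum_jj\deg V_j=0 .
\end{equation}

By (\ref{eq lower}) and (\ref{eq upper}), every block has centre $0$. Therefore $N^2:V_{-2}\to V_2$ is generically an isomorphism. Both bundles have degree zero, so it is an isomorphism everywhere. In particular $N:V_0\to V_2$ is surjective on every fibre, which means that $\phi$ lies in the open orbit.
\end{proof}

\begin{corollary}\label{cor torsor}
There is a morphism $\mc F\to\mathrm{Bun}_C$. Two points of $\mc F$ whose associated $\pi_0(C)$-torsors on $X$ are not isomorphic lie in distinct connected components of $\Grad(\mc U)$.
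\end{corollary}

\begin{proof}
For a family over a scheme $T$, Proposition \ref{prop rigid} shows that $\phi$ is a section of the bundle on $X\times T$ associated to $\widetilde E_0$ with fibre $G_0/C$. This is a reduction of $\widetilde E_0$ to $C$. The isomorphism class of a torsor on $X$ under a finite group is locally constant in families, and $\mc F$ is open and closed.
\end{proof}

\subsection{Construction of graded points}
Let $\rho:\pi_1(X)\to C$ be a homomorphism with relatively compact image, and let $E_\rho$ be the associated flat $C$-bundle. Take for $\widetilde E_0$ the $G_0$-bundle induced by $E_\rho$, and take $\phi=e$. Untwisting by $h(\vartheta)$ we obtain a graded $G$-Higgs bundle $x_\rho$. Equivalently, $x_\rho$ is induced along $\SL_2\times C\to G$ from $(E_\rho,0)$ and the uniformizing Higgs bundle on $\vartheta^{-1}\oplus\vartheta$.

Since $h$ lies in the coroot lattice, $x_\rho$ has the same degree in $\pi_1(G)$ as the flat $G$-bundle of $\rho$. We call it the \textbf{degree} of $\rho$.

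\begin{lemma}\label{lem stable}
Assume that $G$ is semisimple, that $\rho$ has degree $d$, and that $\mathfrak c^\rho=0$. Then $x_\rho$ is stable. With a suitable choice of flags, it is a point of $\mc F$.
\end{lemma}

\begin{proof}
The centralizer of $\phi$ in $\ad E$ is $\bigoplus_{j\geq0}E_\rho(\g^e_j)\otimes\vartheta^{-j}$. The summands with $j>0$ are semistable of negative slope, so they have no sections. The space of sections of the summand with $j=0$ is $\mathfrak c^\rho=0$. So no nonzero holomorphic section of $\ad E$ commutes with $\phi$.

The hyperbolic metric on $X$ and the flat structure on $E_\rho$ give a solution of Hitchin's equations on $x_\rho$ (see \cite{Hi}). Let $\tau$ be the corresponding compact conjugation of $\ad E$. Let $E_P$ be an invariant reduction to a proper parabolic subgroup, and put $\mathfrak p=\ad E_P$. By the Chern--Weil formula $\deg\mathfrak p\leq0$, and equality forces $\mathfrak p$ to be parallel for the Chern connection and invariant under $\ad\tau(\phi)$.

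Suppose that equality holds. A parabolic subalgebra is its own normalizer, so $\phi$ takes values in the parallel bundle of Levi subalgebras $\mathfrak p\cap\tau(\mathfrak p)$. The central element of this Levi subalgebra which is dual to the sum of the roots of $\mathfrak p$ is a nonzero parallel section commuting with $\phi$. This is a contradiction, so $x_\rho$ is stable.

Conditions (i) and (ii) hold by construction, because flat vector bundles have degree zero. In the parabolic case we choose flags containing $h$ for which $h$ is antidominant, and we apply Lemma \ref{lem small}.
\end{proof}

\section{Disconnected centralizers}\label{sec centralizers}

\subsection{The choice of the triple}
\begin{lemma}\label{lem table}
Let $G$ be simple and adjoint, not of type $A$, or let $G=\SL_n/\mu_k$ with $k<n$. There exist $\iota$, a maximal torus $S$ of $C^0$ and an element $w\in N_C(S)\setminus C^0$ such that
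\begin{enumerate}[(i)]
\item $w$ fixes no nonzero vector of $X_*(S)$;
\item the map $X_*(S)\to\pi_1(G)$ is surjective.
\end{enumerate}
For the groups of Theorem \ref{thm hodge} we may require in addition that
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item the centre of $C^0$ has positive dimension, and the class of $w$ in $\pi_0(C)$ has order $m$ and generates its own centralizer.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following nilpotent orbits. Their reductive centralizers are given in \cite[Theorem 6.1.3]{CM} and \cite[Section 13.1]{Ca}.
\[
\begin{array}{c|c|c}
G & \text{orbit of }e & C\\\hline
\SL_{ak}/\mu_k & (a^k) & \PGL_k\times\mu_a\\
B_n & (2n-1,1,1) & \mathrm O_2\\
C_n & (2,2,1^{2n-4}) & (\mathrm O_2\times\Sp_{2n-4})/\{\pm1\}\\
D_n & (3,3,1^{2n-6}) & \mathrm S(\mathrm O_2\times\mathrm O_{2n-6})/\{\pm1\}\\
E_6 & D_4(a_1) & C^0=\Gm^2,\ \ \pi_0(C)=\mathfrak S_3\\
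E_7 & E_6(a_1) & C^0=\Gm,\ \ \pi_0(C)=\mathfrak S_2\\
E_8 & D_7(a_1) & C^0=\Gm,\ \ \pi_0(C)=\mathfrak S_2\\
F_4 & F_4(a_3) & \mathfrak S_4\\
G_2 & G_2(a_1) & \mathfrak S_3
\end{array}
\]

\textbf{Type $A$.} Take for $w$ a $k$-cycle times a generator of $\mu_a$. The map $\pi_1(\PGL_k)\to\pi_1(G)$ is an isomorphism, which gives (ii).

\textbf{Type $B$.} Take $S=\SO_2$ and a reflection $w$. The map $\pi_1(\SO_2)\to\pi_1(\SO_{2n+1})$ is onto.

\textbf{Type $C$.} The weights of $\mathrm{Lie}(S)$ on the standard representation are $\pm(a,a,b_1,\dots,b_{n-2})$. The cocharacter with all coordinates $\frac12$ generates $\pi_1(G)$. Take for $w$ a reflection of $\mathrm O_2$ times a representative of the element $-1$ of the Weyl group of $\Sp_{2n-4}$.

\textbf{Type $D$.} The weights are $\pm(a,a,a,b_1,\dots,b_{n-3})$. The cocharacter with all coordinates $\frac12$ gives a half-spin class. The cocharacter with $b_1=1$ and all other coordinates zero gives the vector class. These two classes generate $\pi_1(G)$. Let $w$ act by
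\[
(a;b_1,\dots,b_{n-3})\longmapsto(-a;b_2,\dots,b_{n-3},-b_1).
\]
It has determinant $-1$ in both orthogonal factors, and it has no fixed vector.

In types $B$, $C$, $D$ we have $\pi_0(C)=\Z/2$, and $\SO_2$ is central in $C^0$. So (iii) holds.

\textbf{Type $E$.} The element $e$ is subregular in a standard Levi subgroup $L$ of type $D_4$, $E_6$ or $D_7$ respectively. We take $\iota$ with values in $L$. Comparing dimensions, $C^0=S=Z(L)^0$. In types $E_6$ and $E_7$ the lattice $X_*(S)$ contains a minuscule fundamental coweight, and in type $E_8$ the group $\pi_1(G)$ is trivial. This gives (ii).

Every automorphism of $L$ preserves the subregular orbit. Hence each class in $N_G(L)/L$ has a representative in $C$. The group $N_G(L)/L$ acts faithfully on $S$. In types $E_7$ and $E_8$ we take the class of the element $-1$ of the Weyl group. In type $E_6$ we have $N_G(L)/L\simeq\mathfrak S_3$, and we take an element of order $3$. An automorphism of order $3$ of a lattice of rank $2$ has no fixed vector. This gives (i) and (iii).

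\textbf{Types $F_4$ and $G_2$.} Here $S$ and $\pi_1(G)$ are trivial, and any $w\neq1$ will do.
\end{proof}

\subsection{Representations of prescribed degree}
Let $\bar w$ be the class of $w$ in $\pi_0(C)$.

\begin{proposition}\label{prop reps}
In the situation of Lemma \ref{lem table}, let $d\in\pi_1(G)$. Every surjection $\pi_1(X)\to\langle\bar w\rangle$ lifts to a homomorphism $\rho:\pi_1(X)\to C$ of degree $d$, with relatively compact image and with $\mathfrak c^\rho=0$.
\end{proposition}

\begin{proof}
Let $S_c$ be the maximal compact subgroup of $S$. Some positive power of $w$ lies in $S$, and hence in the group $S^w$, which is finite by (i). So $w$ and $S_c$ generate a compact group.

Let $\lambda\in X_*(S)$. By (i) there is $\nu\in X_*(S)\otimes\Q$ with $(w-1)\nu=\lambda$. Let $s$ be a topological generator of $S_c$. On standard generators $a_i,b_i$ of $\pi_1(X)$ put
\[
\rho(a_1)=w,\qquad\rho(b_1)=\exp(2\pi i\nu),\qquad\rho(a_2)=s,
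\]
and send the other generators to $1$. The product of the commutators is $\exp(2\pi i\lambda)=1$, so $\rho$ is a homomorphism.

Computed in the universal cover of $G$, the same product is the class of $\lambda$ in $\pi_1(G)$. Up to a sign convention, this is the degree of $\rho$. By (ii) we can choose $\lambda$ so that the degree is $d$. Moreover
\[
\mathfrak c^\rho\subset(\mathfrak c^S)^w=\mathrm{Lie}(S)^w=0 .
\]

This lifts one surjection. The mapping class group maps onto $\Sp_{2g}(\Z)$, so it acts transitively on the surjections from $\pi_1(X)$ to a given finite cyclic group. Its action preserves the degree and the image of a representation. So every surjection lifts.
\end{proof}

\section{Non-tautological classes}\label{sec main}

\subsection{The proof of Theorem \ref{thm main}}
The \textbf{rational degree} of a $G_0$-bundle $E_0$ is the rational central cocharacter $\nu$ of $G_0$ such that $\langle\chi,\nu\rangle=\deg E_0(\chi)$ for all characters $\chi$ of $G_0$.

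\begin{lemma}\label{lem count}
Suppose that $x_1,\dots,x_M\in\mc F$ lie in distinct connected components, and that their $G_0$-bundles have the same rational degree $\nu$. Then $\dim\coker\kappa\geq M-1$.
\end{lemma}

\begin{proof}
Put $R=H^*(\mc U)$. Let $R_0\subset R$ be the image of $H^*(\mc B\times B\Gm)=H^*(\mc B)[u]$. We first show that the homomorphisms $\mathrm{ev}_{x_i}$ agree on $R_0$.

They agree on $u$, since all the $x_i$ rescale $\phi$ with the same weight. Let $F$ be an invariant polynomial on $\g$, and let $\omega\in H^2(X)$ be the class of a point. On $X\times B\Gm$, the characteristic class defined by $F$ pulls back under $x_i$ to
\[
F(th)+dF_{th}(\nu)\,\omega .
\]
This does not depend on $i$. The line bundle attached to a flag and a character $\chi$ has weight $\langle\chi,h^-\rangle$, where $h^-$ is the antidominant conjugate of $h$. This does not depend on $i$ either. These classes generate $R_0$.

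By the Gysin sequence, the kernel of $R\to H^*(\mc N)$ is $uR$. The image of $R_0$ in $H^*(\mc N)$ is the image of $\kappa$. Hence $R/(R_0+uR)$ embeds in $\coker\kappa$, and we may assume that it has finite dimension $k$.

Choose homogeneous lifts $r_1,\dots,r_k\in R$ of a basis. Induction on the degree gives
\[
R=R_0+\sum_{j=1}^k\Q[u]\,r_j .
\]
The map $(\mathrm{ev}_{x_i})_i:R\to\Q^M$ sends $R_0$ into the line of constant vectors, so its image has dimension at most $k+1$. By Proposition \ref{prop loc}(1) it is surjective. Thus $k\geq M-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
\textbf{Step 1: the groups of Lemma \ref{lem table}.} The surjections from $\pi_1(X)$ to a nontrivial finite cyclic group have at least $2^{2g}-1$ distinct kernels. By Proposition \ref{prop reps} and Lemma \ref{lem stable}, they give $2^{2g}-1$ stable points $x_\rho\in\mc F$ with pairwise non-isomorphic $\pi_0(C)$-torsors. These lie in distinct components by Corollary \ref{cor torsor}. The bundles $\widetilde E_0$ are flat, so every $E_0$ has rational degree $-(g-1)h$. Lemma \ref{lem count} gives (1).

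For (2) we use the orbits $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$. Here $C=\mathfrak S_r$ with $r=3,4,5$ respectively (see \cite[Section 13.1]{Ca}). Since $\mathfrak c=0$ and $\pi_1(G)=1$, Lemma \ref{lem stable} applies to every $\rho:\pi_1(X)\to\mathfrak S_r$. By Frobenius' formula the number of these homomorphisms is
\[
(r!)^{2g-1}\sum_\chi\chi(1)^{2-2g}\geq2\,(r!)^{2g-1},
\]
where $\chi$ runs over the irreducible characters. So there are at least $2(r!)^{2g-2}$ torsors, and we conclude in the same way.

\textbf{Step 2: reductive groups.} Write $\bar G=G/Z(G)=G_1\times G'$, where $G_1$ is the simple factor in question. Let $\bar d=(d_1,d')$ be the image of $d$. Choose a stable $G'$-bundle of degree $d'$, which exists because $g\geq2$ (see \cite{Ra}). Give it the zero Higgs field, the trivial grading and arbitrary flags. Its products with the points of Step 1 are stable graded $\bar G$-Higgs bundles of degree $\bar d$.

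The morphism $\mathrm{Bun}_G^d\to\mathrm{Bun}_{\bar G}^{\bar d}$ is surjective, so the underlying bundles lift to $G$-bundles of degree $d$. The homomorphism $\iota$ lifts to $G$ because $\SL_2$ is simply connected. The gradings, the Higgs fields and the flags then lift too, and stability is unchanged.

We obtain points of $\mc F$ for the group $G$. They lie in distinct components, because their images for $\bar G$ do. Their rational degrees are all equal to $\nu_d-(g-1)h$, where $\nu_d$ is the central rational cocharacter determined by $d$. Lemma \ref{lem count} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
Theorem \ref{thm main}(1) covers every simple group other than the groups $\PGL_n$. For $\PGL_n$ and $d$ coprime to $n$, surjectivity follows from Markman's theorem \cite{Ma} that tautological classes generate the cohomology of the moduli space of stable $\GL_n$-Higgs bundles of coprime degree.
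\end{proof}

\subsection{Norm maps and the proof of Theorem \ref{thm hodge}}
Let $G$ be as in Theorem \ref{thm hodge}, and choose $\iota$ and $w$ as in Lemma \ref{lem table}. Let $A$ be the connected centre of $C^0$. It is a nontrivial subtorus of $S$, and $\bar w$ acts on $X_*(A)$ without fixed vectors.

Let $q:Y\to X$ be the given cover. By Proposition \ref{prop reps} there is a representation $\rho$ of degree $d$, with $\mathfrak c^\rho=0$, whose $\langle\bar w\rangle$-torsor is $Y$. Let $J$ be the Jacobian of $Y$.

Let $\mc F_\rho\subset\mc F$ be the open and closed locus where the $\pi_0(C)$-torsor is isomorphic to that of $E_\rho$. Let $\mc F'\to\mc F_\rho$ be the stack of such isomorphisms. By Lemma \ref{lem table}(iii) it is a torsor under $\langle\bar w\rangle$, so
\[
H^*(\mc F_\rho)=H^*(\mc F')^{\bar w}.
\]
Choose a cocharacter $\chi$ of $A$ and a character $\xi$ of $C^0$ with $\langle\xi,\chi\rangle\neq0$.

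\begin{lemma}\label{lem norm}
There are morphisms $J\xrightarrow{\,a\,}\mc F'\xrightarrow{\,b\,}J$ such that
\begin{enumerate}[(i)]
\item $b$ carries the action of $\langle\bar w\rangle$ to the action of the deck group;
\item $(b\circ a)^*$ restricts to an automorphism of $H_Y\subset H^1(J)$ that commutes with $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point of $\mc F'$, the $C$-bundle comes with a reduction to $\langle C^0,w\rangle$ whose quotient by $C^0$ is identified with $Y$. This reduction is thus a $C^0$-bundle over $Y$, and $\xi$ turns it into a line bundle $L_\xi$ on $Y$. The line bundles $L_{w^i\xi}$ are the translates of $L_\xi$ by the deck group. Since $\sum_{i=0}^{m-1}w^i\xi=0$, we get $\deg L_\xi=0$. This defines $b$. The action of $\bar w$ changes the identification with $Y$ by a deck transformation, which gives (i).

Let $\mc A$ be the torus over $X$ obtained by twisting $A$ by $Y$. It is a subgroup scheme of the automorphism group scheme of $E_\rho$. Composing $\chi$ with the Norm map gives a homomorphism
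\[
q_*\Gm\xrightarrow{\ \chi\ }q_*q^*\mc A\xrightarrow{\ \Nm\ }\mc A .
\]
A Poincar\'e bundle on $Y\times J$ therefore defines an $\mc A$-torsor on $X\times J$. Twisting $E_\rho$ by it, we get a family of $C$-bundles over $J$ whose $\pi_0(C)$-torsor is unchanged.

Line bundles of degree zero are unitary flat. So each member of the family is $E_{\rho'}$, where $\rho'$ is the product of $\rho$ with a cocycle taking values in the maximal compact subgroup of $A$. Since $A$ acts trivially on $\mathfrak c$, we have $\mathfrak c^{\rho'}=0$. Since $J$ is connected, $\rho'$ has degree $d$. Hence Lemma \ref{lem stable} applies to every member.

In the parabolic case, the family of fibres at $p_i$ is induced from an $A$-torsor over $J$. A Borel subgroup containing $A$ and $h$, for which $h$ is antidominant, then gives a family of flags. This defines $a$.

For a suitable generator $\sigma$ of the deck group, $b\circ a$ is a translate of the endomorphism
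\[
\sum_{i=0}^{m-1}\langle\xi,w^i\chi\rangle\,\sigma^i
\]
of $J$. The coefficients have sum zero and are not all zero. Since $m$ is prime, this endomorphism defines a nonzero element of the field $\Q[\sigma]/(1+\sigma+\dots+\sigma^{m-1})$. As $H_Y$ is a vector space over this field, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm hodge}]
(1). By Lemma \ref{lem norm}(i), $b^*W_Y$ lies in $H^2(\mc F')^{\bar w}=H^2(\mc F_\rho)$. By Lemma \ref{lem norm}(ii), its pullback to $J$ is $W_Y$. Since $\mc F_\rho$ is open and closed in $\Grad(\mc U)$, Proposition \ref{prop loc}(2) applies.

(2). The Hodge number $h^{2,0}(W_Y)$ is $\binom{g-1}2$ for $m=2$ and $(g-1)^2$ for $m=3$. It is positive for $g\geq3$. So $W_Y$ has a simple constituent $W$ with nontrivial Hodge group.

For very general $X$ the Hodge group of $H^1(X)$ is $\Sp_{2g}$. Suppose that $W$ belongs to the Tannakian category generated by $H^1(X)$. Then the complex Lie algebra of the Hodge group of $W$ is $\mathfrak{sp}_{2g}$. It is a quotient of the corresponding Lie algebra $\mathfrak h$ of $H_Y$. Since $\mathfrak h$ is reductive, $\mathfrak{sp}_{2g}$ is a factor of $\mathfrak h$.

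However, $\mathfrak h$ has a faithful representation of dimension $2g-2$. For $m=2$ it is $H_Y\otimes\mathbb C$. For $m=3$ it is either of the two eigenspaces of $\sigma$, which are dual to each other. As $\mathfrak{sp}_{2g}$ has no nontrivial representation of dimension less than $2g$, this is a contradiction.
\end{proof}

\begin{example}
Let $G=\SO_{2n+1}$ with $n\geq2$. Let $q:Y\to X$ be the double cover attached to a line bundle $\eta$ of order $2$. The Higgs bundles used above are
\[
E=\eta\otimes\big(K^{n-1}\oplus K^{n-2}\oplus\dots\oplus K^{1-n}\big)\ \oplus\ q_*L,\qquad\Nm(L)\simeq\mc O_X .
\]
The Higgs field maps each line bundle of the first summand, other than the last, isomorphically onto the next one twisted by $K$, and it vanishes on $q_*L$. Tautological classes do not see $\eta$, but by Proposition \ref{prop rigid} it cannot change along the fixed locus.
\end{example}

\appendix
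\section{Proof of the localization statements}\label{app}
We prove Proposition \ref{prop loc}. Part (1) is a form of Quillen's description of the spectrum of an equivariant cohomology ring \cite{Qu}; see also \cite{CNS}.

Write $\mc U=[Z/\Gamma]$ and let $T\subset\Gamma$ be a maximal torus. For a cocharacter $\lambda$ of $T$, let $Z^\lambda$ be its fixed locus and $\Gamma^\lambda$ its centralizer, which is connected. Then
\[
\Grad(\mc U)=\coprod_\lambda\,[Z^\lambda/\Gamma^\lambda],
\]
where $\lambda$ runs over the cocharacters up to conjugacy (see \cite[Section 1.4]{HL}). We use two standard facts.
\begin{itemize}
\item[(a)] By the Leray--Hirsch theorem, $H^*_T(Z)=H^*_\Gamma(Z)\otimes_{H^*(B\Gamma)}H^*(BT)$.
\item[(b)] By the localization theorem \cite[Chapter III]{Hs}, the restriction $H^*_T(Z)\to H^*_T(Z^\lambda)$ becomes an isomorphism after inverting the characters of $T$ that are nontrivial on $\lambda$.
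\end{itemize}
By (b), for every finite-dimensional subspace $I\subset H^*_T(Z^\lambda)$ there is a homogeneous $s\in H^*(BT)$ with $s(\lambda)\neq0$ such that $sI$ lies in the image of $H_T^*(Z)$.

\begin{proof}[Proof of Proposition \ref{prop loc}(1)]
Distinct homomorphisms from a $\Q$-algebra to $\Q$ are linearly independent. So it suffices to show that $\mathrm{ev}_{x_1}\neq\mathrm{ev}_{x_2}$. If the cocharacters of $x_1$ and $x_2$ in $\Gamma$ are not conjugate, then a class in $H^*(B\Gamma)$ separates them.

Otherwise $x_1$ and $x_2$ are given by points $z_1,z_2$ in distinct connected components of a single $Z^\lambda$. Restriction to $z_i$ along $\lambda$ extends $\mathrm{ev}_{x_i}$ to $H^*_T(Z)$, and the two extensions agree on $H^*(BT)$. If $\mathrm{ev}_{x_1}=\mathrm{ev}_{x_2}$, then the extensions are equal by (a).

Let $\epsilon\in H^0_T(Z^\lambda)$ be the characteristic function of the component of $z_1$. By (b) some $s\epsilon$ lifts to $H^*_T(Z)$. The lift takes the value $s(\lambda)\neq0$ at $z_1$ and the value $0$ at $z_2$. This is a contradiction.
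\end{proof}

\begin{proof}[Proof of Proposition \ref{prop loc}(2)]
The morphism $f$ lands in some $[Z^\lambda/\Gamma^\lambda]$. Let $J'\to J$ be the pullback of $[Z^\lambda/T]$. It is a bundle with fibre $\Gamma^\lambda/T$, and $H^*(J)\to H^*(J')$ is injective. Since $\lambda$ acts trivially on $Z^\lambda$, there is a morphism $J'\times B\Gm\to[Z^\lambda/T]$. It induces a homomorphism
\[
\varphi:H^*_T(Z^\lambda)\longrightarrow H^*(J')[t]
\]
compatible with mixed Hodge structures.

Fix a degree $i$, put $I=H^i_T(Z^\lambda)$, and choose $s$ as above, of degree $2r$. Setting $t=0$ shows that the image of $f^*$ in degree $i$ is a subquotient of $\varphi(I)$.

The element $\varphi(s)$ is the sum of $s(\lambda)t^r$ and a nilpotent element, so it is not a zero divisor. Hence $\varphi(sI)\simeq\varphi(I)(-r)$, and this is a subquotient of $H^*_T(Z)$. By (a), every simple constituent of the image of $f^*$ therefore occurs in $H^*(\mc U)$.

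Finally, the exact sequence
\[
H^{i-2}(\mc U)(-1)\longrightarrow H^i(\mc U)\longrightarrow H^i(\mc N)
\]
and induction on $i$ show that a simple Hodge structure which occurs in $H^*(\mc U)$ also occurs in $H^*(\mc N)$.
\end{proof}

\end{document}
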